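\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\cf}{\mathcal F}
\newcommand{\cg}{\mathcal G}
\newcommand{\bX}{\mathbf X}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\begin{document}

\title[Rough Volterra equations]{Rough Volterra equations: the optimal range for fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
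\keywords{Rough paths; Stochastic Volterra equations; Fractional Brownian motion; Renormalization.}

\begin{abstract}
We study Volterra equations driven by a multidimensional fractional Brownian motion with Hurst parameter $H$, for a kernel of size $t^{-\al}$ at the origin. When $\al<\min(H,2H-1/2)$, we prove global existence, uniqueness, and convergence of renormalized smooth approximations. This range cannot be enlarged. For a completely monotone kernel, the approximations converge without renormalization, for all smooth bounded coefficients, if and only if $H>1/4$ and the Laplace measure of the kernel has a finite moment of order $1-2H$ at infinity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $B$ be a two-sided $m$-dimensional fractional Brownian motion (fBm) with Hurst parameter $H\in(0,1)$. Given $a\in\R^d$, vector fields $\si=(\si_1,\dots,\si_m)$ on $\R^d$ and a kernel $\phi:(0,\infty)\to\R$, we consider the equation
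\begin{equation}\label{eq:volterra}
y_t=a+\int_0^t\phi(t-u)\,\si(y_u)\,dB_u .
\end{equation}
For $\phi\equiv1$ it is a rough differential equation, and the threshold $H>1/4$ is due to Coutin and Qian \cite{CQ}. Deya and Tindel \cite{DT} solved \eqref{eq:volterra} globally for $H>1/3$, $\si\in C^3_b$ and $\phi(t)=\int_0^\infty e^{-t\xi}\hat\phi(\xi)\,d\xi$, under the condition $\int_0^\infty(1+\xi)^2|\hat\phi(\xi)|\,d\xi<\infty$.

Later work has concentrated on kernels which behave like $t^{-\al}$ at the origin. Pr\"omel and Trabs \cite{PT} developed a paracontrolled theory allowing singular kernels, and applied their results to fBm with $H>1/3$. Harang and Tindel \cite{HT} introduced Volterra rough paths, for a $\ga$-H\"older signal with $\ga-\al>1/3$. This was extended to $\ga-\al>1/4$ in \cite{HTW2}, and to $\ga-\al>0$ by Bruned and Katsetsiadis \cite{BK}. These deterministic theories take the iterated integrals of the signal as given. Harang, Tindel and Wang \cite{HTW3} constructed the second order integral for $H>1/2$ and for Brownian motion, in the regime $H-\al>1/3$. For Brownian motion and a fractional kernel, Bayer et al.\ \cite{BFGMS} used regularity structures and found that smooth approximations have to be renormalized; see also \cite{BFG}. The present article determines the exact range of $(H,\al)$ in which such approximations converge.

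Our setting is the following.

\smallskip\noindent{\it (i)} We need no Laplace representation of the kernel, only a bound near $0$. The exponent $\al$ may be negative, and the model case is $\phi(t)=t^{-\al}$.

\begin{hypothesis}\label{hyp}
We have $\al<1$, $\phi\in C^2((0,\infty))$, and for $0<t\le1$,
\[
|\phi(t)|+t|\phi'(t)|+t\int_t^{2t}|\phi''(u)|\,du\le Ct^{-\al}.
\]
\end{hypothesis}

\noindent{\it (ii)} Counterterms are taken among the elementary differentials of $\si$. Let $\cf_1$ be the span of $\si_1,\dots,\si_m$. For $n\ge2$, let $\cf_n$ be the span of the vector fields $D^k\si_j(f_1,\dots,f_k)$ with $f_i\in\cf_{n_i}$ and $n_1+\dots+n_k=n-1$. Each $\cf_n$ has finite dimension.

\smallskip\noindent{\it (iii)} Fix $\varrho\in C_c^\infty(\R)$ with integral $1$, and set $B^\ep=\ep^{-1}\varrho(\cdot/\ep)*B$. For a bounded Lipschitz vector field $c^\ep$, we write $y^\ep$ for the classical solution of
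\begin{equation}\label{eq:approx}
y^\ep_t=a+\int_0^t\phi(t-u)\big[\si(y^\ep_u)\dot B^\ep_u-c^\ep(y^\ep_u)\big]\,du .
\end{equation}

\begin{theorem}\label{thm:main}
Let $H\in(0,1)$ and assume Hypothesis \ref{hyp}.
\begin{enumerate}
\item Suppose that
\begin{equation}\label{eq:range}
\al<\min\big(H,\,2H-\tfrac12\big),
\end{equation}
and that $\si\in C_b^{N+1}$, where $N=1+\lfloor\frac{1-H}{H-\al}\rfloor$. There are deterministic vector fields $c^\ep\in\sum_{2\le 2k\le N}\cf_{2k}$ such that $y^\ep$ converges in $L^p(\Omega;C([0,T]))$ as $\ep\to0$, for all $a$, $T$ and $p<\infty$. The limit does not depend on $\varrho$. Almost surely, it is the unique solution of \eqref{eq:volterra} in the sense of Definition \ref{def:sol}, for the lift of $B$ built in Section \ref{sec:fbm}.
\item Suppose that \eqref{eq:range} fails and that $\liminf_{t\to0}t^\al\phi(t)>0$. Take $m=d=2$ and $a=0$. There is $\si\in C_b^\infty$ such that, for every small $t>0$ and every choice of deterministic $c^\ep\in\sum_{n\ge2}\cf_n$, one has $|y^\ep_t|\to\infty$ in probability.
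\end{enumerate}
\end{theorem}

Thus every $\al<H$ is allowed when $H\ge1/2$. Unbounded kernels are allowed for every $H>1/4$, and every $H>0$ is allowed if $\phi$ vanishes fast enough at $0$. Our second result tells when the counterterm can be dropped.

\begin{theorem}\label{thm:plain}
Let $\phi\in C^2((0,\infty))$ and $c^\ep=0$. Consider the condition
\begin{equation}\label{eq:plain}
H>\tfrac14\quad\text{and}\quad\int_0^1u^{2H}|\phi''(u)|\,du<\infty .
\end{equation}
\begin{enumerate}
\item Assume \eqref{eq:plain}. Let $\si\in C_b^3$ if $H>1/3$, and $\si\in C_b^4$ otherwise. Then the conclusions of Theorem \ref{thm:main}(1) on $y^\ep$ and its limit hold.
\item Let $\phi\not\equiv0$ be nonnegative, nonincreasing, convex and integrable near $0$. If \eqref{eq:plain} fails, there are $m,d\le2$ and $\si\in C_b^\infty$ for which $y^\ep$, with $a=0$, does not converge in law in $C([0,1])$.
\end{enumerate}
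\end{theorem}

Let $\phi$ be the Laplace transform of a measure $\hat\phi$. For $\xi\ge1$, the quantity $\xi^2\int_0^1u^{2H}e^{-u\xi}du$ is comparable to $\xi^{1-2H}$. Hence the integral in \eqref{eq:plain} is finite if
\[
\int_0^\infty(1+\xi)^{1-2H}\,|\hat\phi|(d\xi)<\infty,
\]
and the converse holds when $\hat\phi\ge0$. In \cite[Theorem 1.1]{DT}, the bound $1/3$ is therefore lowered to $1/4$ and the moment of order $2$ to a moment of order $1-2H$. Both new values are optimal. Our solutions are defined by local expansions, as in \cite{DT}, and are identified as limits of classical solutions. We do not make a formal comparison with the definitions of \cite{DT,PT,HT}. Nor do we determine whether \eqref{eq:range} is optimal for $m=1$.

The inequalities in \eqref{eq:range} are the subcriticality and variance conditions familiar from regularity structures \cite{Ha,CH,HS}. For smooth data, one may expect that theory to yield a version of Theorem \ref{thm:main}(1) which is local in time. We know of no such statement for $H\ne1/2$ in the whole range, and our proof does not use that theory. It has three ingredients.

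\smallskip\noindent{\it (i)} We lift the noise to the formal expansion of the equation around a frozen value of the solution. Chen's relation then becomes a flow property. Solutions are described in the manner of Gubinelli \cite{Gu} and Davie \cite{Da}.

\smallskip\noindent{\it (ii)} The lift is estimated level by level through the Gaussian Poincar\'e inequality, and its mean is controlled by stationarity. This strategy is due to Linares, Otto, Tempelmayr and Tsatsoulis \cite{LOTT}. It was developed further in \cite{HS,BH}, and brought to classical rough paths by Gassiat and Klose \cite{GK}. Trading integrability against regularity from one level to the next is an idea of Bailleul and Hoshino \cite{BH}.

\smallskip\noindent{\it (iii)} One family of weights handles both the Cameron--Martin directions and the singularity at time $0$. With these weights the remainder of a solution obeys a linear inequality, which gives global bounds for systems. For the related scalar parabolic Anderson model, global bounds in the whole subcritical regime were obtained in \cite{ES} with the help of a comparison principle.

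\smallskip
Section \ref{sec:alg} collects the analytic and algebraic tools. Section \ref{sec:rough} solves the equation pathwise. Section \ref{sec:fbm} constructs the lift of fBm and proves the positive statements, and Section \ref{sec:opt} proves the negative ones. Three elementary lemmas are proved in the Appendix.

\section{Algebraic integration}\label{sec:alg}

In Sections \ref{sec:alg}--\ref{sec:fbm} we work under the assumptions of Theorem \ref{thm:main}(1). Increasing $\al$ if necessary, without changing $N$, we assume $H-\al<1$. The symbol $\ls$ hides constants depending on $\phi$, $\si$, the exponents and the time intervals involved.

\subsection{Exponents}
For $0<\ga<H$, set $\ka=\ga-\al$ and $\ga_n=\ga+(n-1)\ka$. Then $\ka<1$ and $\ga_N<1$. Call $\ga$ \emph{admissible} if
\[
\ka>0,\qquad \ga_2>\tfrac12,\qquad \ga_{N+1}>1 .
\]
By \eqref{eq:range} and the definition of $N$, this holds for all $\ga$ close enough to $H$. Fix such a $\ga$, and $0<\tau<\min(\ga,\ka,\ga_2-\frac12,\ga_{N+1}-1)$. Put
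\[
q_n=1-\ga_{n+1}+\tau\quad(1\le n\le N-1),\qquad q=q_0=q_1,
\]
with $q=0$ if $N=1$. The $q_n$ with $n\ge1$ are positive and decreasing, and
\begin{equation}\label{eq:q}
q<\tfrac12,\quad \ga+q<1<\ga+\ka+q,\quad q\le(N-1)\ka,\quad \ka+q<\min(1,1-\al).
\end{equation}
Since $n\ka+q_n=1-\ga+\tau<1$, we can fix $b>1$ such that
\begin{equation}\label{eq:qn}
n\ka+bq_n<1<\ga_{n+1}+q_n,\qquad 1\le n\le N-1 .
\end{equation}

\subsection{Increments and weights}
An increment is a continuous function $(t,s)\mapsto A_{ts}$ vanishing on the diagonal. Both orders of $s$ and $t$ are allowed. We set $\delta A_{vts}=A_{vs}-A_{vt}-A_{ts}$, and $r$ stands for $|t-s|$ whenever $s$ and $t$ are given.

To a positive measure $\nu$ on $\R$ we attach the weight
\[
\om(s,r)=\int_\R\Big(1+\frac{|s-x|}{r}\Big)^{-b}\nu(dx),\qquad \om_{ts}=\om(s,|t-s|),
\]
which will always be finite. The next lemma is proved in the Appendix.

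\begin{lemma}\label{lem:weight}
The following bounds hold, with constants depending only on $b$.
\begin{enumerate}
\item $\om(s,r)\le\om(s,\ell)\le(\ell/r)^b\om(s,r)$ if $r\le\ell$, and $\om(s',r)\ls\om(s,r)$ if $|s'-s|\le r$.
\item If $s_i=s+i(t-s)/k$, then $\sum_{i=0}^{k-1}\om_{s_{i+1}s_i}\ls\om_{ts}$.
\end{enumerate}
\end{lemma}

This gives a weighted form of the sewing estimate of \cite{Gu}.

\begin{lemma}\label{lem:sew}
Let $\bar q\in[0,1]$ and $\beta+\bar q>1$. Assume that $|\delta A_{v'uv}|\le C|v'-v|^\beta\om_{v'v}^{\bar q}$ whenever $v,v'$ lie between $s$ and $t$ and $u$ is their midpoint. Let $\Sigma_j=\sum_iA_{s_{i+1}s_i}$, with the points $s_i$ above for $k=2^j$. If $\Sigma_j\to0$, then $|A_{ts}|\ls Cr^\beta\om_{ts}^{\bar q}$.
\end{lemma}

\begin{proof}
By H\"older's inequality and Lemma \ref{lem:weight}(2),
\[
|\Sigma_j-\Sigma_{j+1}|\le C(2^{-j}r)^\beta\sum_i\om_{s_{i+1}s_i}^{\bar q}\ls C\,2^{-j(\beta+\bar q-1)}r^\beta\om_{ts}^{\bar q}.
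\]
Sum over $j\ge0$, and note that $\Sigma_0=A_{ts}$.
\end{proof}

\subsection{Convolution with the kernel}
Let $\chi$ be smooth, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. Extend $\phi$ by $0$ to $(-\infty,0]$, and set $K=\chi\phi$ and $\phi^\sharp=\phi-K\in C^2(\R)$. From now on, sums over $\ell$ run over the scales $2^{-j}$, $j\ge0$. We have $K=\sum_\ell K_\ell$, where $K_\ell(t)=\phi(t)[\chi(t/\ell)-\chi(2t/\ell)]$ is supported in $[\ell/4,\ell]$.

For continuous $f$, put $K_\ell*df(t)=\int K_\ell'(v)f_{t-v}\,dv$. Hypothesis \ref{hyp} gives $\|K_\ell'\|_{L^1}\ls\ell^{-\al}$ and $\|K_\ell''\|_{L^1}\ls\ell^{-\al-1}$. Both functions have integral $0$, so
\begin{align}
|K_\ell*df(t)|&\ls\ell^{-\al}\osc(f;[t-\ell,t]),\label{eq:K1}\\
|K_\ell*df(t)-K_\ell*df(s)|&\ls r\,\ell^{-\al-1}\osc(f;[s\wedge t-\ell,s\vee t]).\label{eq:K2}
\end{align}
Hence $K*df=\sum_\ell K_\ell*df$ is well defined when $f$ is locally $\ga$-H\"older. If $f$ also vanishes on $(-\infty,0]$, we set
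\[
\phi*df=K*df+\phi^\sharp*df,\qquad \phi^\sharp*df(t)=\int_0^t(\phi^\sharp)'(t-u)f_u\,du .
\]
For locally Lipschitz $f$ these are the usual convolutions with $\dot f$. By \eqref{eq:K1} and \eqref{eq:K2}, they are then H\"older continuous of every order less than $\min(1,1-\al)$.

\begin{lemma}\label{lem:schauder}
Let $L\le1$ and $\theta,\bar q\ge0$, with $\ka+\theta+b\bar q<1$. Fix $s\neq t$ and assume that
\begin{itemize}
\item[(a)] $|f_v-f_s|\le C|v-s|^{\ga+\theta}\om_{vs}^{\bar q}$ for $v\le s\vee t$ with $|v-s|\le2L$;
\item[(b)] $|f_v-f_t|\le C|v-t|^\ga r^\theta\om_{ts}^{\bar q}$ for $0\le t-v\le r\wedge L$.
\end{itemize}
Then $\sum_{\ell\le L}|K_\ell*df(t)-K_\ell*df(s)|\ls Cr^{\ka+\theta}\om_{ts}^{\bar q}$.
\end{lemma}

\begin{proof}
For $\ell\le r$, use \eqref{eq:K1} at $s$ and at $t$. This gives $C\ell^\ka r^\theta\om_{ts}^{\bar q}$. For $\ell>r$, use \eqref{eq:K2}, (a) and Lemma \ref{lem:weight}(1). This gives $Cr\ell^{\ka+\theta-1}(\ell/r)^{b\bar q}\om_{ts}^{\bar q}$. Both geometric series are bounded by a multiple of their value at $\ell=r$.
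\end{proof}

\subsection{Computations with elementary differentials}
For $n\le N$, the space $\cf_n$ is contained in $C_b^{N+2-n}$, and we give it the norm of that space. By the Leibniz rule and induction on $j$, we have $D^kf(f_1,\dots,f_k)\in\cf_{j+n_1+\dots+n_k}$ whenever $f\in\cf_j$ and $f_i\in\cf_{n_i}$. For families $f=(f^n)$ and $Y=(Y^n)$ with $f^n,Y^n\in\cf_n$, we may thus define
\begin{equation}\label{eq:comp}
(f\circ Y)^n=f^n+\sum_{k\ge1}\ \sum_{j+n_1+\dots+n_k=n}\frac1{k!}D^kf^j(Y^{n_1},\dots,Y^{n_k})\in\cf_n .
\end{equation}
This is linear in $f$ and involves $Y^i$ only for $i<n$. It is the coefficient of $\theta^n$ in the Taylor expansion of $\sum_j\theta^jf^j(z+\sum_i\theta^iY^i(z))$. Since composition of Taylor series is associative, we have up to level $N$
\begin{equation}\label{eq:assoc}
(f\circ Y)\circ Y'=f\circ(Y'+Y\circ Y').
\end{equation}

\section{Rough Volterra equations}\label{sec:rough}

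\subsection{The case of a smooth signal}
Let $x\in C^1(\R;\R^m)$ and $c^n\in\cf_n$ for $2\le n\le N$. Set $V_u^1=\si\dot x_u$, and $V^n_u=-c^n$ for $n\ge2$. Define $X^n$ for $n\le N$ and $Y^n$ for $n\le N-1$, by induction on the level, through
\begin{equation}\label{eq:lift}
X_{ts}=\int_s^tV_u\circ Y_{us}\,du,\qquad Y_{ts}=\int_\R\big[K(t-u)-K(s-u)\big]V_u\circ Y_{us}\,du .
\end{equation}
We call $(X,Y)$ the \emph{smooth lift} of $(x,c)$.

Fix $s$ and $t$. By \eqref{eq:assoc}, both $v\mapsto Y_{vs}$ and $v\mapsto Y_{ts}+Y_{vt}\circ Y_{ts}$ solve
\[
U_v=Y_{ts}+\int_\R\big[K(v-u)-K(t-u)\big]V_u\circ U_u\,du .
\]
This system is triangular, so the two coincide. Using \eqref{eq:assoc} again, we find that for all $v,t,s\in\R$,
\begin{align}
X_{vs}-X_{ts}&=X_{vt}\circ Y_{ts},\label{eq:chen}\\
Y^n_{ts}&=K*dX^n_{\cdot s}(t)-K*dX^n_{\cdot s}(s).\label{eq:Y}
\end{align}

\subsection{Convolutional rough paths}
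We now take these two relations as a definition. By convention $Y^N=0$, and \eqref{eq:Y} is only required for $n<N$.

\begin{definition}
A convolutional rough path $\bX$ consists of $\cf_n$-valued increments $X^n,Y^n$ on $\R^2$ which satisfy \eqref{eq:chen} and \eqref{eq:Y}, and for which
\[
\|\bX\|_{n,J}=\max_{j\le n}\ \sup_{s\ne t\in J}\Big(\frac{|X^j_{ts}|}{|t-s|^{\ga_j}}+\frac{|Y^j_{ts}|}{|t-s|^{j\ka}}\Big)
\]
is finite for all $n\le N$ and all compact intervals $J$.
\end{definition}

For $v,t,s\in J$, relations \eqref{eq:comp} and \eqref{eq:chen} give
\begin{align}
|\delta X^n_{vts}|&\ls\sum_{j=1}^{n-1}|v-t|^{\ga_j}r^{(n-j)\ka},\label{eq:dX}\\
|X^n_{vs}-X^n_{ts}|&\ls|v-t|^\ga r^{(n-1)\ka}\quad\text{if }|v-t|\le r.\label{eq:dX2}
\end{align}
The constants are polynomial in $\|\bX\|_{n-1,J}$ and, for \eqref{eq:dX2}, in the norm of $X^n$. In particular $X^n_{\cdot s}$ is locally $\ga$-H\"older, so \eqref{eq:Y} makes sense. Apply Lemma \ref{lem:schauder} with $L=1$, $\bar q=0$ and $\theta=(n-1)\ka$. We obtain the following fact.

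\begin{lemma}\label{lem:Y}
Let $n<N$, and let $J'$ be the $2$-neighborhood of $J$. The norm of $Y^n$ on $J$ is bounded by a polynomial in $\|\bX\|_{n-1,J'}$ and the norm of $X^n$ on $J'$.
\end{lemma}

For a smooth lift, $X^n$ is Lipschitz and $\ga_n<1$. Smooth lifts are therefore convolutional rough paths.

For $z\in\R^d$ we write $X_{ts}(z)=\sum_nX^n_{ts}(z)$ and $Y_{ts}(z)=\sum_nY^n_{ts}(z)$. For these truncated sums, Chen's relation holds up to the error
\[
Q_{vts}(z)=X_{vt}\big(z+Y_{ts}(z)\big)-X_{vs}(z)+X_{ts}(z).
\]
The following estimate is proved in the Appendix.

\begin{lemma}\label{lem:taylor}
Let $\|\bX\|_{N,J},\|\bar\bX\|_{N,J}\le M$, and let $v,t,s\in J$ with $|v-t|\le r\le1$. Then, with constants polynomial in $M$,
\begin{align*}
|Q_{vts}(z)|&\ls|v-t|^\ga r^{N\ka},\\
|Q_{vts}(z)-\bar Q_{vts}(\bar z)|&\ls|v-t|^\ga r^{N\ka}\big(|z-\bar z|+\|\bX-\bar\bX\|_{N,J}\big).
\end{align*}
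\end{lemma}

\subsection{Global solutions}
Fix $T>0$ and $J=[-2,T+2]$. For $0<\la\le1$, let $\om^\la$ be the weight attached to the measure $\delta_0+\la^{-1}dx$, that is
\[
\om^\la(s,r)=\Big(1+\frac{|s|}r\Big)^{-b}+\frac2{b-1}\,\frac r\la .
\]

\begin{definition}\label{def:sol}
A solution on $[0,T]$ driven by $\bX$ is a pair $(y,\zeta)$ of continuous paths, with $\zeta=0$ on $(-\infty,0]$, having the following two properties. First, the remainders
\[
Z_{ts}=\zeta_t-\zeta_s-X_{ts}(y_s),\qquad R_{ts}=y_t-y_s-Y_{ts}(y_s)
\]
satisfy, for some constant $C$ and all $s,t\in[0,T]$,
\begin{equation}\label{eq:sol}
|Z_{ts}|\le Cr^{\ga+\ka}(\om^1_{ts})^q,\qquad |R_{ts}|\le Cr^\ka(\om^1_{ts})^q .
\end{equation}
Second, $y=a+\phi*d\zeta$ on $[0,T]$.
\end{definition}

The first bound makes $\zeta$ a $\ga$-H\"older path, so $\phi*d\zeta$ is defined. Since $\ga+\ka+q>1$, Lemma \ref{lem:weight}(2) shows that the Riemann sums of $Z$ along uniform subdivisions tend to $0$. Thus $\zeta$ is the limit of the sums $\sum_iX_{s_{i+1}s_i}(y_{s_i})$, and it stands for $\int_0^\cdot\si(y)\,dx$.

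\begin{lemma}\label{lem:classical}
Let $\bX$ be the smooth lift of $(x,c)$, and write $V_u(z)=\si(z)\dot x_u-\sum_nc^n(z)$. The classical solution of $y_t=a+\int_0^t\phi(t-u)V_u(y_u)\,du$, together with $\zeta_t=\int_0^tV_u(y_u)\,du$, is a solution in the sense of Definition \ref{def:sol}.
\end{lemma}

\begin{proof}
The paths $\zeta$ and $X^n_{\cdot s}$ are Lipschitz. By the last inequality of \eqref{eq:q}, both $y_t-y_s$ and $Y^n_{ts}$ are then $O(r^{\ka+q})$. Hence $R_{ts}=O(r^{\ka+q})$. Moreover, $V_u(y_u)$ and $\sum_n(V_u\circ Y_{us})^n(y_s)$ both differ from $V_u(y_s)$ by $O(|u-s|^{\ka+q})$, so $Z_{ts}=O(r^{1+\ka+q})$. We conclude because $r\ls\om^1_{ts}$.
\end{proof}

\begin{theorem}\label{thm:det}
Let $M\ge1$ and $\|\bX\|_{N,J},\|\bar\bX\|_{N,J}\le M$.
\begin{enumerate}
\item Every solution driven by $\bX$ satisfies \eqref{eq:sol} with a constant $C$ which is polynomial in $M$. In particular, $\sup|y-a|$ is bounded by a polynomial in $M$.
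\item If $(y,\zeta)$ and $(\bar y,\bar\zeta)$ are solutions associated with $(a,\bX)$ and $(\bar a,\bar\bX)$, then
\[
\sup_{[0,T]}\big(|y-\bar y|+|\zeta-\bar\zeta|\big)\le C_M\big(|a-\bar a|+\|\bX-\bar\bX\|_{N,J}\big).
\]
\item If $\bX$ is a limit of smooth lifts for $\|\cdot\|_{N,J}$, there is exactly one solution on $[0,T]$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (1) and (2) by the same computation; the proof of (2) uses (1). Let $\la\le1/4$ be a dyadic scale, to be chosen later, and put $\om=\om^\la$. Implicit constants depend on $M$ but not on $\la$. In case (1) they are polynomial in $M$. For $s\ge0$ and $r\le2\la$ we have
\begin{equation}\label{eq:om}
r/\la\ls\om(s,r)\ls1,\qquad\text{and}\qquad\om(s,r)\gtrsim1\ \text{ if }\ r\ge\min(s/2,\la).
\end{equation}

In case (1), let $w\equiv1$ and $U=1$, and let the symbol $\Delta$ have no effect. In case (2), let $\Delta$ denote the difference between a quantity and its barred version, and set
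\[
w(s)=e^{s/\la},\qquad D=\sup_{s\in[0,T]}\frac{|\Delta y_s|}{w(s)},\qquad U=D+\|\bX-\bar\bX\|_{N,J}.
\]
In both cases $w$ is nondecreasing and takes comparable values at points $O(\la)$ apart. Put
\[
P=\sup_{s,t\in[0,T],\ 0<r\le\la}\frac{|\Delta R_{ts}|}{(r/\la)^\ka\,\om_{ts}^q\,w(s)},\qquad S=P+U .
\]
The number $P$ is finite by \eqref{eq:sol}. For $s\in[0,T]$ and $v,t\in J$, the definition of the norms and \eqref{eq:chen} give
\begin{equation}\label{eq:crude}
\begin{aligned}
|\Delta[X^n_{vs}(y_s)]|&\ls Uw(s)|v-s|^{\ga_n},\\
|\Delta[(X^n_{vs}-X^n_{ts})(y_s)]|&\ls Uw(s)|v-t|^\ga r^{(n-1)\ka}\quad\text{if }|v-t|\le r .
\end{aligned}
\end{equation}

\smallskip\noindent{\it Step 1: the integral.}
Let $v,t,s\in[0,T]$ with $|v-t|\le r\le\la$. Since $y_t-R_{ts}=y_s+Y_{ts}(y_s)$,
\[
\delta Z_{vts}=\int_0^1DX_{vt}(y_t-\theta R_{ts})\,d\theta\;R_{ts}+Q_{vts}(y_s).
\]
The $C^2_b$ norm of $X_{vt}$ is $O(|v-t|^\ga)$. Lemma \ref{lem:taylor} thus gives $|\delta Z_{vts}|\ls|v-t|^\ga(|R_{ts}|+r^{N\ka})$. In case (2), part (1) gives $|\bar R_{ts}|\ls(r/\la)^\ka\om_{ts}^q\ls1$, and we find
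\[
|\delta\Delta Z_{vts}|\ls|v-t|^\ga\big[|\Delta R_{ts}|+(|\bar R_{ts}|+r^{N\ka})\,Uw(s)\big].
\]
By \eqref{eq:q} and \eqref{eq:om}, $r^{N\ka}\ls(r/\la)^\ka\om_{ts}^q$. In both cases, therefore,
\begin{equation}\label{eq:dZ}
|\delta\Delta Z_{vts}|\ls Sw(s)\,|v-t|^\ga(r/\la)^\ka\om_{ts}^q .
\end{equation}
Lemma \ref{lem:sew}, with $\beta=\ga+\ka$, now yields for $r\le\la$
\begin{equation}\label{eq:Z}
|\Delta Z_{ts}|\ls Sw(s)\,r^\ga(r/\la)^\ka\om_{ts}^q .
\end{equation}
With \eqref{eq:crude}, this gives $|\Delta\zeta_t-\Delta\zeta_s|\ls Sw(s)r^\ga$. Recall that $\zeta=0$ at negative times. Cutting a longer interval into pieces of length $\la$, we get for $t\in[0,T]$ and $\ell>0$
\begin{equation}\label{eq:osc}
\osc(\Delta\zeta;[t-\ell,t])\ls Sw(t)\max(\ell^\ga,\ell\la^{\ga-1}).
\end{equation}
In case (2) the contributions of the pieces decrease geometrically, so that
\begin{equation}\label{eq:osc2}
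\osc(\Delta\zeta;[t-\ell,t])\ls Sw(t)\min(\ell,\la)^\ga .
\end{equation}

\smallskip\noindent{\it Step 2: the remainder $R$.}
Fix $s,t\in[0,T]$ with $r\le\la$. For $v\le T$, set
\[
f_v=\Delta\Big[\zeta_v-\zeta_s-\sum_{n<N}X^n_{vs}(y_s)\Big].
\]
By \eqref{eq:Y} and the equation $y=a+\phi*d\zeta$,
\begin{equation}\label{eq:R}
\Delta R_{ts}=\sum_\ell\big[K_\ell*df(t)-K_\ell*df(s)\big]+\big[\phi^\sharp*d\Delta\zeta(t)-\phi^\sharp*d\Delta\zeta(s)\big].
\end{equation}
We check the assumptions of Lemma \ref{lem:schauder} with $L=\la$, $\theta=0$, $\bar q=q$ and $C\ls Sw(s)$.

For (a), suppose first that $v\ge0$ and $|v-s|\le\la$. Then $f_v=\Delta Z_{vs}+\Delta[X^N_{vs}(y_s)]$. We use \eqref{eq:Z}, \eqref{eq:crude} and the bound $|v-s|^{(N-1)\ka}\ls\om_{vs}^q$. For the other values of $v$ we have $\om_{vs}\gtrsim1$ by \eqref{eq:om}, and \eqref{eq:crude} and \eqref{eq:osc} suffice.

For (b), suppose first that $v\ge0$. Then
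\[
f_v-f_t=\Delta Z_{vt}+\delta\Delta Z_{vts}+\Delta[(X^N_{vs}-X^N_{ts})(y_s)].
\]
We use \eqref{eq:Z}, \eqref{eq:dZ}, \eqref{eq:crude} and $\om_{vt}\ls\om_{ts}$. If $v<0$, then $t<r$ and $s<2r$. So $\om_{ts}\gtrsim1$, and \eqref{eq:crude} and \eqref{eq:osc} suffice again.

The scales $\ell\le\la$ thus contribute at most a multiple of $Sw(s)r^\ka\om_{ts}^q$ to \eqref{eq:R}. For $\ell>\la$, the oscillation of $f$ in \eqref{eq:K2} is $\ls Sw(s)\ell\la^{\ga-1}$, by \eqref{eq:crude} and \eqref{eq:osc}. Such a scale contributes $\ls Sw(s)(r/\la)\la^\ga\ell^{-\al}$. By \eqref{eq:osc}, the term with $\phi^\sharp$ is $\ls Sw(s)(r/\la)\la^\ga$. Finally, $r/\la\ls(r/\la)^\ka\om_{ts}^q$ because $\ka+q<1$. Altogether,
\begin{equation}\label{eq:P}
P\ls\iota(\la)\,S,\qquad\text{where}\quad\iota(\la)=\la^\ga\sum_{\la\le\ell\le1}\ell^{-\al}\ls\la^{\min(\ga,\ka)}\log(1/\la).
\end{equation}

\smallskip\noindent{\it Step 3: choice of $\la$.}
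In case (1), \eqref{eq:P} reads $P\ls\iota(\la)(P+1)$. It gives $P\le1$ for some $\la$ with $1/\la$ bounded by a polynomial in $M$. Since $\om^\la\le\la^{-1}\om^1$, the definition of $P$ and \eqref{eq:Z} give \eqref{eq:sol} for $r\le\la$, with a polynomial constant. Adding up increments of length at most $\la$ then bounds $y-a$ and $\zeta$. This gives \eqref{eq:sol} for $r>\la$ too, since there $\om^1_{ts}\gtrsim\la$.

In case (2), insert \eqref{eq:osc2} and \eqref{eq:K1} into $\Delta y=a-\bar a+\phi*d\Delta\zeta$. We get $D\ls|a-\bar a|+\iota(\la)S$. Together with \eqref{eq:P}, this yields $S\ls|a-\bar a|+\|\bX-\bar\bX\|_{N,J}$ once $\la$ is small enough in terms of $M$. Statement (2) follows, the bound on $\Delta\zeta$ coming from \eqref{eq:osc2}.

\smallskip\noindent{\it Step 4: existence and uniqueness.}
Uniqueness follows from (2). Let smooth lifts $\bX^k$ converge to $\bX$, and let $(y^k,\zeta^k)$ be given by Lemma \ref{lem:classical}. By (2) these pairs converge uniformly. By (1), the bounds \eqref{eq:sol} pass to the limit and the $\zeta^k$ are uniformly $\ga$-H\"older. Hence $\phi*d\zeta^k$ converges to $\phi*d\zeta$, by \eqref{eq:K1} and dominated convergence in $\ell$. The limit is a solution.
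\end{proof}

\section{Application to the fractional Brownian motion}\label{sec:fbm}

We realize $B$ by means of an $m$-dimensional white noise $W$ on $\R$, in such a way that $\dot B^\ep=g^\ep*W$ with $\hat g^\ep(\xi)=c_H|\xi|^{1/2-H}\hat\varrho(\ep\xi)$. In Sections \ref{sec:fbm} and \ref{sec:opt}, a hat denotes the Fourier transform.

We use two standard facts about a random variable $F$ in the sum of the first $n$ Wiener chaoses of $W$; see \cite{Bo,Ja}. First, all its $L^p$ norms are equivalent, with constants depending only on $n$ and $p$. Second, it satisfies the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\operatorname{Var}F\le\E\Big[\sup_{\|k\|_{L^2}\le1}|\partial_kF|^2\Big],
\end{equation}
where $\partial_k$ is the derivative in the direction $k\in L^2(\R;\R^m)$.

It is convenient to treat a whole class of noises at once. Fix $0<\eta<H-\ga$ and $C_0>0$. Let $\cg$ be the set of pairs $(\dot x,\mu)$ of the following form. The noise is $\dot x=g*W$, where $g$ is real, $\hat g$ decays rapidly at infinity, and
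\begin{equation}\label{eq:g}
|\hat g(\xi)|\le C_0|\xi|^{1/2-H}(1+|\xi|)^\eta .
\end{equation}
The vector $\mu=(\mu^2,\dots,\mu^N)$ satisfies $\mu^n\in\cf_n$ and $|\mu^n|\le C_0$. In \eqref{eq:lift}, the quantity $X^n_{10}+c^n$ depends only on $x$ and the $c^j$ with $j<n$. Hence there is a unique deterministic $c$ for which
\begin{equation}\label{eq:renorm}
\E[X^n_{10}]=\mu^n,\qquad2\le n\le N .
\end{equation}
We call the corresponding smooth lift the lift of $(\dot x,\mu)$. Its law is invariant under time translations, and $X^n_{ts}$ lies in the sum of the first $n$ chaoses.

\subsection{Estimation of the derivatives}
In this subsection $N\ge2$. The next lemma, a variant of the embedding of \cite{FV}, is the only place where the condition $\al<2H-1/2$ is used.

\begin{lemma}\label{lem:CM}
Let $g$ satisfy \eqref{eq:g}, let $\|k\|_{L^2}\le1$ and $h=g*k$, and let $J$ be a compact interval. There is a measure $\nu$ of mass $\ls1$ whose weight satisfies $|\int_s^th_u\,du|\ls r^\ga\om_{ts}^q$ for $s,t\in J$.
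\end{lemma}

\begin{proof}
Split $h=h_0+h_1$ according to the frequencies $|\xi|\le1$ and $|\xi|>1$. As $H<1$, the Cauchy--Schwarz inequality gives $\sup|h_0|\ls1$. By \eqref{eq:g}, $h_1$ has a primitive $f$ of norm $\ls1$ in $W^{\ga+1/2,2}(\R)$.

Put $p=1/q$. By \eqref{eq:q}, $p>2$ and $\ga+q<1$. The Sobolev embedding $W^{\ga+1/2,2}(\R)\subset W^{\ga+q,p}(\R)$, see \cite{Tr}, shows that the measure
\[
\nu_1(du)=\Big(\int_\R\frac{|f_u-f_v|^p}{|u-v|^{2+\ga p}}\,dv\Big)du
\]
has mass $\ls1$. The Garsia--Rodemich--Rumsey inequality gives $|f_t-f_s|\ls r^\ga\nu_1([s,t])^q$ for $s<t$. Also $|\int_s^th_0|\ls r\ls r^\ga r^q$. Take $\nu=\nu_1+\mathbf 1_J\,du$, and note that $\nu([s,t])\le2^b\min(\om_{ts},\om_{st})$.
\end{proof}

\begin{proposition}\label{prop:der}
Let $\bX$ be the lift of an element of $\cg$, let $2\le n\le N$, and let $J'$ be the $2N$-neighborhood of $J$. For $s,t\in J$ and $\|k\|_{L^2}\le1$ we have $|\partial_kX^n_{ts}|\ls r^{\ga_n}$, with a constant which is polynomial in $\|\bX\|_{n-1,J'}$.
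\end{proposition}

\begin{proof}
The derivative $\partial=\partial_k$ moves $\dot x$ in the direction $h=g*k$ and leaves $c$ fixed. Let $\om$ be the weight given by Lemma \ref{lem:CM} on $J'$; it is bounded. We prove by induction on $j$ that
\[
(A_j)\quad|\partial X^j_{ts}|\ls r^{\ga_j}\om_{ts}^{q_{j-1}}\quad(j\le n),\qquad\qquad(B_j)\quad|\partial Y^j_{ts}|\ls r^{j\ka}\om_{ts}^{q_j}\quad(j<n).
\]
The interval shrinks by $2$ on each side at each step. Statement $(A_1)$ is Lemma \ref{lem:CM}.

Assume $(A_i)$ and $(B_i)$ for all $i<j$. By \eqref{eq:chen}, $\delta X^j_{vts}$ is a sum of multilinear expressions in one factor $X^i_{vt}$ and at least one factor $Y^{n_l}_{ts}$, with $i+\sum_ln_l=j$. Differentiating one factor produces a power of the weight with exponent at least $q_{j-1}$. As $\om_{vt}\ls\om_{ts}\ls1$ when $|v-t|\le r$, we get
\begin{equation}\label{eq:ddX}
|\delta\partial X^j_{vts}|\ls|v-t|^\ga r^{(j-1)\ka}\om_{ts}^{q_{j-1}},\qquad|v-t|\le r .
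\end{equation}
For $j=1$ the left side is zero.

For $j\ge2$, the function $\partial(V_u\circ Y_{us})^j$ is continuous in $(u,s)$ and vanishes at $u=s$. So $\partial X^j_{ts}=o(r)$ uniformly, and the Riemann sums of $\partial X^j$ tend to $0$. Since $\ga_j+q_{j-1}>1$ by \eqref{eq:qn}, Lemma \ref{lem:sew} gives $(A_j)$.

Now let $j<n$. Apply Lemma \ref{lem:schauder} to $f=\partial X^j_{\cdot s}$, with $L=1$, $\theta=(j-1)\ka$ and $\bar q=q_j$. This is allowed by \eqref{eq:qn}. Assumption (a) follows from $(A_j)$. Assumption (b) follows from $f_v-f_t=\partial X^j_{vt}+\delta\partial X^j_{vts}$, together with $(A_j)$ and \eqref{eq:ddX}. By \eqref{eq:Y} we obtain $(B_j)$.

Only levels below $n$ of $\bX$ enter the constants, so $(A_n)$ proves the proposition.
\end{proof}

\subsection{Estimation of the moments}
We need a chaining lemma, proved in the Appendix.

\begin{lemma}\label{lem:chain}
Let $\beta>0$, and let $A$ be an increment on the $1$-neighborhood of $J$. Suppose that $|A_{ts}|\le\Lambda r^\beta$ whenever $[s,t]$ is a dyadic interval of length at most $1$, and that $|\delta A_{vts}|\le\Lambda\operatorname{diam}\{v,t,s\}^\beta$ for all $v,t,s$. Then $|A_{ts}|\ls\Lambda r^\beta$ on $J$.
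\end{lemma}

\begin{proposition}\label{prop:mom}
For every $p<\infty$ and every compact interval $J$, the moment $\E\|\bX\|_{N,J}^p$ is bounded uniformly over $\cg$.
\end{proposition}

\begin{proof}
The lift does not depend on $\ga$. We prove the bound for $\|\bX\|_{n,J}$ by induction on $n$, for all $J$, all $p$ and all admissible $\ga<H-\eta$ simultaneously. Fix $\ga'\in(\ga,H-\eta)$, which is admissible, and let $\ga_n'$ be the corresponding exponents. We claim that
\begin{equation}\label{eq:point}
\|X^n_{s+\ell,s}\|_{L^p(\Omega)}\ls\ell^{\ga_n'},\qquad s\in\R,\quad\ell=2^{-j},\quad j\ge0 .
\end{equation}
By stationarity we may take $s=0$. For $n=1$, the claim follows from
\[
\E|x_\ell-x_0|^2\ls\int_\R|e^{i\ell\xi}-1|^2|\xi|^{-1-2H}(1+|\xi|)^{2\eta}\,d\xi\ls\ell^{2(H-\eta)} .
\]

Let $n\ge2$. Use Proposition \ref{prop:der} and the induction hypothesis, both with $\ga'$. By \eqref{eq:poincare} they give $\operatorname{Var}X^n_{\ell0}\ls\ell^{2\ga_n'}$. It remains to bound $e(\ell)=\E X^n_{\ell0}$. By stationarity and \eqref{eq:dX},
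\[
|e(2\ell)-2e(\ell)|=|\E\,\delta X^n_{2\ell,\ell,0}|\ls\ell^{\ga_n'} .
\]
Divide by $2\ell$ and sum over the scales between $\ell$ and $1/2$. Since $\ga'_n<1$ and $e(1)=\mu^n$, we find $|e(\ell)|\ls\ell|\mu^n|+\ell^{\ga_n'}$. Equivalence of the $L^p$ norms now gives \eqref{eq:point}.

Let $\Lambda_1$ be the supremum of $r^{-\ga_n}|X^n_{ts}|$ over the dyadic intervals $[s,t]$ of length at most $1$ in the $1$-neighborhood of $J$. By \eqref{eq:point}, $\E\Lambda_1^p\ls\sum_\ell\ell^{-1+p(\ga_n'-\ga_n)}$, which is finite for large $p$. Lemma \ref{lem:chain}, \eqref{eq:dX} and the induction hypothesis then bound all moments of the norm of $X^n$, on every compact interval. Lemma \ref{lem:Y} does the same for $Y^n$.
\end{proof}

\subsection{Convergence of the approximations}
No separate estimate on differences is needed, because the lift is polynomial in the noise.

\begin{proposition}\label{prop:conv}
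Assume that $\mu_\ep\to\mu$, and let $\bX^\ep$ be the lift of $(\dot B^\ep,\mu_\ep)$. There is a random convolutional rough path $\bX$, which depends on $\mu$ but not on $\varrho$, such that $\E\|\bX^\ep-\bX\|_{N,J}^p\to0$ for all $p$ and $J$.
\end{proposition}

\begin{proof}
Take two small parameters $\ep,\ep'$, possibly with two mollifiers $\varrho,\varrho'$, and let $\vartheta=(\ep+\ep')^\eta+|\mu_\ep-\mu_{\ep'}|\le1$. We have $|\hat\varrho(\ep\xi)-\hat\varrho'(\ep'\xi)|\ls(\ep+\ep')^\eta|\xi|^\eta$. Hence the pairs
\[
(\dot B^\ep,\mu_\ep)+\frac\theta\vartheta\big[(\dot B^{\ep'},\mu_{\ep'})-(\dot B^\ep,\mu_\ep)\big],\qquad\theta\in[0,1],
\]
belong to $\cg$, with $C_0$ independent of $\ep$ and $\ep'$. Let $\bX(\theta)$ be their lifts, so that $\bX(0)=\bX^\ep$ and $\bX(\vartheta)=\bX^{\ep'}$.

By \eqref{eq:lift}, \eqref{eq:renorm} and induction, $c^n$, $X^n$ and $Y^n$ are polynomials in $\theta$ of degree at most $n$. Lagrange interpolation therefore gives
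\[
\|\bX(\vartheta)-\bX(0)\|_{N,J}\ls\vartheta\sum_{i=0}^N\|\bX(i/N)\|_{N,J}.
\]
By Proposition \ref{prop:mom}, the right side is $O(\vartheta)$ in every $L^p(\Omega)$. So $\bX^\ep$ is Cauchy, and its limit does not depend on the mollifier. Along an almost surely convergent subsequence, \eqref{eq:chen} passes to the limit. So does \eqref{eq:Y}, by \eqref{eq:K1}, \eqref{eq:dX2} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Take $\mu_\ep=0$, and let $c^\ep$ be the sum of the $c^n$ determined by \eqref{eq:renorm}. Suppose that $n$ is odd and that $c^j=0$ for all odd $j<n$. Then $X^n_{10}+c^n$ is an odd function of $W$, so $c^n=0$. Thus only even levels occur.

By Lemma \ref{lem:classical}, $y^\ep$ is the solution driven by $\bX^\ep$. By Proposition \ref{prop:conv} and Theorem \ref{thm:det}(3), almost surely there is a unique solution $y$ driven by $\bX$. Theorem \ref{thm:det}(2) shows that $y^\ep\to y$ uniformly on $[0,T]$, in probability. Theorem \ref{thm:det}(1) and Proposition \ref{prop:mom} bound all moments of $\sup|y^\ep|$, uniformly in $\ep$. The convergence therefore holds in every $L^p$.
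\end{proof}

For one component of $B$, set $\Gamma_\ep(v)=\E[\dot B^\ep_v\dot B^\ep_0]$ and $\Upsilon_\ep(u)=\E(B^\ep_u-B^\ep_0)^2$. Then
\begin{equation}\label{eq:var}
\int_0^u(u-v)\Gamma_\ep(v)\,dv=\tfrac12\Upsilon_\ep(u),\qquad\Upsilon_\ep(u)\le\|\varrho\|_{L^1}^2u^{2H},\qquad\lim_{\ep\to0}\Upsilon_\ep(u)=u^{2H}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:plain}(1)]
Finiteness of the integral in \eqref{eq:plain} gives $|\phi'(t)|+\int_t^{2t}|\phi''|\ls t^{-2H}$ for $t\le1$. So Hypothesis \ref{hyp} holds with $\al=0$ if $H<1/2$, and with $\al$ slightly larger than $2H-1$ if $H\ge1/2$. In both cases \eqref{eq:range} holds. Moreover $N=2$ if $H>1/3$, and $N=3$ otherwise.

Let $\bX^\ep$ be the smooth lift of $(B^\ep,0)$, and set $\mu^n_\ep=\E X^{\ep,n}_{10}$. Then $\bX^\ep$ is the lift of $(\dot B^\ep,\mu_\ep)$. By Proposition \ref{prop:conv} and the previous proof, it suffices to show that $\mu_\ep$ has a limit independent of $\varrho$. If $N=3$, then $\mu^3_\ep=0$ by parity. By \eqref{eq:lift},
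\[
\mu_\ep^2=\Big(\int_0^1K(v)\Gamma_\ep(v)\,dv-\E\big[K*dB^{\ep,1}(0)\,(B^{\ep,1}_1-B^{\ep,1}_0)\big]\Big)\sum_{j=1}^mD\si_j(\si_j).
\]
The expectation converges by \eqref{eq:K1}, since $B^\ep\to B$ in $L^2(\Omega;C^\ga([-1,1]))$. Next, $K(v)=\int_v^1(u-v)K''(u)\,du$. By \eqref{eq:var}, the first integral equals $\frac12\int_0^1K''(u)\Upsilon_\ep(u)\,du$. It tends to $\frac12\int_0^1K''(u)u^{2H}du$ by dominated convergence.
\end{proof}

\section{Optimality of the conditions}\label{sec:opt}

\subsection{Failure of renormalization}
For $k\in L^1(\R)$, the variance of $\int k\,dB^{\ep,1}$ is a constant multiple of
\[
\|k\|_\ep^2=\int_\R|\hat k(\xi)|^2|\hat\varrho(\ep\xi)|^2|\xi|^{1-2H}d\xi .
\]
Define $\|k\|_0\in[0,\infty]$ by the same formula with $\ep=0$. By Fatou's lemma,
\begin{equation}\label{eq:fatou}
k_\ep\to k\ \text{ in }L^1\quad\Longrightarrow\quad\liminf_{\ep\to0}\|k_\ep\|_\ep\ge\|k\|_0 .
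\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Take $\si_1(z)=(1,0)$ and $\si_2(z)=(0,\arctan z^1)$. By induction, every element of $\cf_n$ with $n\ge2$ has the form $(0,F(z^1))$. Put $k_t=\phi(t-\cdot)\mathbf 1_{[0,t]}$. Whatever the counterterm, we then have
\[
y^{\ep,1}_t=\int k_t\,dB^{\ep,1},\qquad y^{\ep,2}_t=\int k_t\arctan(y^{\ep,1})\,dB^{\ep,2}+(\text{a functional of }B^1).
\]
Fix $t$ so small that $\phi(u)\gtrsim u^{-\al}$ on $(0,t]$.

Let $\psi\ge0$ be a nonzero smooth function supported in $(0,1)$. Suppose that $k\in L^1$ coincides with $\phi(u-\cdot)$ on $(u-h,u)$, where $h\le t$. Testing $k$ against $\psi((u-\cdot)/h)$ and using the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:test}
h^{1-\al}\ls h\int_\R|\hat k(\xi)||\hat\psi(h\xi)|\,d\xi\ls\|k\|_0\,h^{1-H}.
\end{equation}

\smallskip\noindent{\it Case 1: $\al\ge H$.}
Suppose that $\|k_t\|_0<\infty$, and take $k=k_t$ and $u=t$ in \eqref{eq:test}. The frequencies $|\xi|\le A$ contribute $O(Ah)$ to the middle term. The other frequencies contribute at most $h^{1-H}$ times a quantity which tends to $0$ as $A\to\infty$. Hence $h^{1-\al}=o(h^{1-H})$ as $h\to0$, which is false. So $\|k_t\|_0=\infty$. By \eqref{eq:fatou}, the variance of the Gaussian variable $y^{\ep,1}_t$ tends to infinity.

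\smallskip\noindent{\it Case 2: $2H-1/2\le\al<H$.}
Then $\beta=1/2-H$ satisfies $0<H-\al\le\beta<1/2$. Almost surely, $B^\ep\to B$ locally in every H\"older norm of order less than $H$. By \eqref{eq:K1}, $y^{\ep,1}$ converges uniformly on $[0,t]$, almost surely and in $L^2$, to a continuous centered Gaussian process $G$. By \eqref{eq:fatou} and \eqref{eq:test},
\[
\E|G_u-G_v|^2\gtrsim\|k_u-k_v\|_0^2\gtrsim|u-v|^{2(H-\al)},\qquad0<v<u\le t .
\]
On $I=[t/3,2t/3]$, consider the seminorm $[f]^2=\iint_{I^2}|f_u-f_v|^2|u-v|^{-1-2\beta}du\,dv$. The lower bound gives $\E[G]^2=\infty$. By the Gaussian zero--one law and Fernique's theorem \cite{Bo}, a measurable seminorm of a Gaussian vector which is finite with positive probability is square integrable. Hence $[G]=\infty$ almost surely.

Now $1/k_t$ is Lipschitz on $I$, and $\tan$ is Lipschitz on the compact set $\arctan G(I)$. Therefore $[k_t\arctan G]=\infty$ almost surely. Plancherel's identity gives $[f]\ls\|f\|_0$, so $\|k_t\arctan G\|_0=\infty$. Conditionally on $B^1$, the variable $y^{\ep,2}_t$ is Gaussian, and by \eqref{eq:fatou} its variance tends to infinity almost surely. Whatever its conditional mean, $\PP(|y^{\ep,2}_t|\le A)\to0$ for every $A$.
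\end{proof}

\subsection{Necessity of the counterterm}

\begin{proof}[Proof of Theorem \ref{thm:plain}(2)]
Suppose first that the integral in \eqref{eq:plain} is finite and that $H\le1/4$. As in the proof of part (1), Hypothesis \ref{hyp} holds with $\al=0$. Also $\phi(0+)>0$, so Theorem \ref{thm:main}(2) applies.

Suppose now that the integral is infinite. Take $m=1$, $d=2$ and $\si(z)=(1,f(z^1))$ with $f\in C_b^\infty$. Assume, for a contradiction, that $y^\ep$ converges in law for every such $f$. We work along a sequence $\ep\to0$, along which the laws are then tight. The first component $y^{\ep,1}$ does not depend on $f$. Set $\Phi(s)=\int_0^s\phi$, $\Psi(s)=\int_0^s\Phi$ and
\[
F_\ep=\int_0^1\Phi(1-u)\,y^{\ep,1}_u\,\dot B^\ep_u\,du .
\]

Given $\theta>0$, choose $A$ such that $\PP(\sup_{[0,1]}|y^{\ep,1}|>A)\le\theta$ for all $\ep$. Choose $f$ equal to the identity on $[-A,A]$. Then $F_\ep=\int_0^1y^{\ep,2}_t\,dt$ with probability at least $1-\theta$. It follows that $(F_\ep)$ is tight. These variables lie in the sum of the first two chaoses. By equivalence of norms and the Paley--Zygmund inequality, $\PP(|F_\ep|\ge\frac12\|F_\ep\|_{L^2})$ is bounded below by a universal constant. So $(F_\ep)$ is bounded in $L^2$.

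On the other hand, $\E F_\ep=\int_0^1k(v)\Gamma_\ep(v)\,dv$ with $k(v)=\phi(v)\Psi(1-v)$. We have $k(1)=k'(1)=0$. Since $\phi\ge0$ and $\phi'\le0$,
\[
k''(v)=\phi''(v)\Psi(1-v)-2\phi'(v)\Phi(1-v)+\phi(v)\phi(1-v)\ge\phi''(v)\Psi(1-v)\ge0 .
\]
Write $k(v)=\int_v^1(u-v)k''(u)\,du$. By \eqref{eq:var} and Fatou's lemma,
\[
\liminf_{\ep\to0}\E F_\ep=\liminf_{\ep\to0}\frac12\int_0^1k''(u)\Upsilon_\ep(u)\,du\ge\frac{\Psi(1/2)}2\int_0^{1/2}u^{2H}\phi''(u)\,du=\infty .
\]
This contradicts the bound in $L^2$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:weight}]
It suffices to treat $\nu=\delta_x$. Part (1) is then the triangle inequality. For (2), the sum is $\sum_i(1+k|s_i-x|/r)^{-b}$. If $|s-x|\le2r$, it is at most $2\sum_{j\ge1}j^{-b}$, while $\om_{ts}\ge3^{-b}$. If $|s-x|>2r$, then $|s_i-x|\ge|s-x|/2$ for all $i$. The sum is then at most $k^{1-b}(|s-x|/2r)^{-b}\ls\om_{ts}$.
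\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:taylor}]
Expand $X^j_{vt}(z+Y_{ts}(z))$ around $z$ to order $N-j$, with integral remainder. Then expand $Y_{ts}=\sum_nY^n_{ts}$ by multilinearity. By \eqref{eq:comp} and \eqref{eq:chen}, the terms of total level at most $N$ add up to $X_{vs}(z)-X_{ts}(z)$. So $Q_{vts}(z)$ is a finite sum of terms
\[
\int_{[0,1]}D^kX^j_{vt}\big(z+\theta Y_{ts}(z)\big)\big(Y^{n_1}_{ts}(z),\dots,Y^{n_k}_{ts}(z)\big)\,\pi(d\theta),
\]
where $\pi$ is a fixed finite measure, $k\le N-j+1$ and $j+n_1+\dots+n_k\ge N+1$. Each term is $\ls|v-t|^{\ga_j}r^{(N+1-j)\ka}\le|v-t|^\ga r^{N\ka}$. Since $\cf_j\subset C_b^{N+2-j}$, the maps $D^kX^j_{vt}$ and $Y^{n}_{ts}$ are Lipschitz, with constants of order $|v-t|^{\ga_j}$ and $r^{n\ka}$. Replacing the unbarred objects by the barred ones, one at a time, gives the second bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
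Let $s<t$ with $2^{-j-1}<r\le2^{-j}$ and $j\ge0$. Let $s_k$ and $t_k$ be the largest multiples of $2^{-k}$ not exceeding $s$ and $t$. We have
\[
A_{tt_k}=A_{tt_{k+1}}+A_{t_{k+1}t_k}+\delta A_{tt_{k+1}t_k},
\]
and the last two terms are $\ls\Lambda2^{-k\beta}$. Sum over $k\ge j$. By continuity, $|A_{tt_j}|\ls\Lambda r^\beta$, and the same bound holds for $A_{ss_j}$. The interval $[s_j,t_j]$ is dyadic or reduced to a point, and
\[
A_{ts}=A_{tt_j}+A_{t_js_j}-A_{ss_j}+\delta A_{tt_js_j}-\delta A_{tss_j}.
\]
This proves the bound for $0<t-s\le1$. A longer interval is cut into a bounded number of such pieces. The case $t<s$ follows from $A_{ts}=-A_{st}-\delta A_{sts}$.
\end{proof}

\end{document}
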